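# Power Fourier decay for self-affine measures outside a universal set of dimension zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomyak proved that self-similar measures on the line have power Fourier decay when the vector of contraction ratios avoids a set of Hausdorff dimension zero. We prove such a theorem for all invertible contracting affine systems in all dimensions. There is one set $E\subset\mathbb C$ of Hausdorff dimension zero such that a self-affine measure not carried by a hyperplane has power Fourier decay as soon as one of its matrices has no eigenvalue in $E$. No homogeneity, commutativity, spectral gap or separation is assumed. For linearly irreducible systems, including all systems on the line, the exceptions have dimension zero jointly in the linear parts and the translations, up to conjugacy. We also show that Solomyak's exceptional set is comeagre, and so has full packing dimension.

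## 1. Introduction

An *IFS* is a tuple $F=(f_1,\dots,f_m)$, $m\ge2$, of maps $f_j(x)=A_jx+b_j$ of $\mathbb R^d$, where the $A_j$ are invertible and are strict contractions in some common norm. Let $\Omega=\{1,\dots,m\}^{\mathbb N}$, and let
$$\pi_F(w)=\lim_{n\to\infty} f_{w_1}\circ\dots\circ f_{w_n}(0)$$
be the coding map. All probability vectors $p=(p_1,\dots,p_m)$ are assumed strictly positive. We write $\nu_p=p^{\mathbb N}$. The *self-affine measure* $\mu_{F,p}$ is the image of $\nu_p$ under $\pi_F$.

A measure $\mu$ has *power decay* if, for some $\alpha>0$,
$$\widehat\mu(\xi)=\int e^{i\langle\xi,x\rangle}\,d\mu(x)=O(|\xi|^{-\alpha}).$$
We call $F$ *spanning* if its attractor $\pi_F(\Omega)$ lies in no affine hyperplane. This condition, also called affine irreducibility, is necessary for power decay. We call $F$ *exceptional* if it is spanning and $\mu_{F,p}$ fails to have power decay for some $p$.

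### Previous results

The following are the strongest results on typical power decay that I know of. See [FY] for a recent account.

* **On the line.** Erdős [E] and Kahane [Kah] treated Bernoulli convolutions. Solomyak [S1] proved that the ratio vectors in $(0,1)^m$ of exceptional systems form a set of Hausdorff dimension zero. For the homogeneous family $(\lambda x,\lambda x+1,\lambda x+t)$, Shmerkin and Solomyak [SS1] obtained a zero-dimensional exceptional set of pairs $(\lambda,t)$.
* **Homogeneous systems in higher dimensions**, where all $A_j$ equal one matrix $A$. Planar similarities were treated in [SS2], and Lebesgue-almost every diagonal $A$ in [S2]. For $A=\lambda O$ with $O$ orthogonal, [S3] gives a zero-dimensional exceptional set of $\lambda$ when the translations themselves affinely span $\mathbb R^d$. Without that assumption, [S3] gives an almost-everywhere result in even dimensions and leaves odd dimensions open.

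There are also results with no exceptional set, under strong hypotheses on the group generated by the linear parts. These require a spectral gap for the rotations [LV], or proximality, total irreducibility and further conditions [LS]. They are complementary to ours.

### New results

**Theorem A.** *There is a set $E\subset\mathbb C$ of Hausdorff dimension zero with the following property. Let $F$ be a spanning IFS, with $d$ and $m$ arbitrary. If at least one $A_j$ has no eigenvalue in $E$, then $\mu_{F,p}$ has power decay for every $p$.*

*More generally, it suffices that some matrix in the ring generated by $A_1,\dots,A_m$ has no eigenvalue in $E$.*

One eigenvalue outside $E$ would not suffice, as products with the middle-third Cantor measure show. Taking $E_0=\{|z|:z\in E\}$ gives the following.

**Corollary.** *There is a set $E_0\subset\mathbb R$ of Hausdorff dimension zero such that every self-similar measure, in any $\mathbb R^d$, has power decay provided it is not carried by a hyperplane and at least one contraction ratio lies outside $E_0$.*

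The rotations, translations, weights and remaining ratios are arbitrary. In particular, this settles the odd-dimensional case left open in [S3, Remark 1.4(b)].

The next theorem also constrains the translations.

**Theorem B.** *Fix $d$ and $m$.*

1. *There is a set $Z$ of Hausdorff dimension zero in the parameter space $\mathbb R^{m(d^2+d)}$ with the following property. Every exceptional IFS whose linear parts have no common nonzero proper invariant subspace is affinely conjugate to a member of $Z$.*
2. *Let $m\ge d+1$. As $F$ ranges over all exceptional systems, the tuples of fixed points of $f_1,\dots,f_m$ form a subset of $(\mathbb R^d)^m$ of Hausdorff dimension exactly $dm-(m-d-1)$.*

On the line, normalize by $f_1(0)=0$ and $f_2(1)=1$, which leaves $2m-2$ parameters. For positive ratios, the theorem of [S1] bounds the dimension of the exceptional set in this space by $m-2$. Part 1 lowers this bound to $0$. Part 2 shows that if $m\ge d+2$, then almost every configuration of fixed points gives power decay for *all* linear parts and weights.

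Hausdorff dimension cannot be replaced by packing dimension in these zero-dimension statements, even in Solomyak's original theorem.

**Theorem C.** *For every $m\ge2$, the set of $\lambda\in(0,1)^m$ for which $(\lambda_jx+j-1)_{j=1}^m$ is exceptional is comeagre. In particular, it is uncountable and has packing dimension $m$.*

Baire-generic slow decay in a *translation* parameter was proved by Baker and Banaji [BB]. They also report work in progress of Paukkonen, Sahlsten and Streck on non-homogeneous examples with only logarithmic decay.

As in [S1], our exceptional sets are not explicit. We do not obtain power decay for any new specific algebraic parameter.

### Method

The proof in [S1] obtains cancellation from different words with the same linear part. Such words need not exist when the matrices do not commute. We instead regard a pair (system, frequency) as a phase function on $\Omega$, and compare phases belonging to *different systems*.

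Put $o=111\ldots\in\Omega$. Let $\mathcal C$ be the space of continuous real functions on $\Omega$ that vanish at $o$, with the norm
$$\|\phi\|=\max\phi-\min\phi .$$
Note that $\sup|\phi|\le\|\phi\|$. Define
$$\phi_{F,\xi}(w)=\langle\xi,\pi_F(w)-\pi_F(o)\rangle,\qquad\text{so that}\qquad |\widehat\mu_{F,p}(\xi)|=\Big|\int e^{i\phi_{F,\xi}}\,d\nu_p\Big|.$$

For a word $u=u_1\dots u_n$, write $|u|=n$ and $A_u=A_{u_1}\cdots A_{u_n}$, and let $[u]\subset\Omega$ be its cylinder. We write $w|n$ for the prefix of $w$ of length $n$. For vectors and matrices, $|\cdot|$ is the Euclidean or operator norm. For $R\ge2$, let $\mathcal F_R$ be the class of IFSs of $m$ maps on $\mathbb R^d$ satisfying
$$|A_u|\le Re^{-|u|/R}\ \text{ for all words }u,\qquad |A_j^{-1}|\le R\ \text{ for all }j.$$
Every IFS belongs to $\mathcal F_R$ for all large $R$. Put
$$X=\{\phi_{F,\xi}:F\in\mathcal F_R,\ \xi\in\mathbb R^d\}\subset\mathcal C.$$

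**Theorem D.** *Fix $d,m,R$ and $\varepsilon>0$. There is $\delta>0$ such that, for all large $T$, the set*
$$\Big\{\phi\in X:\ \|\phi\|\le T,\ \ \Big|\int e^{i\phi}d\nu_p\Big|\ge T^{-\delta}\text{ for some }p\text{ with }\min_jp_j\ge 1/R\Big\}$$
*can be covered by at most $T^\varepsilon$ sets of diameter at most $1$.*

For a single measure, sparseness of the large Fourier coefficients goes back to Kaufman [Kau] and Tsujii [T], and to Khalil [Kh] in a general higher-dimensional setting. Theorem D says that the *union over all systems* is still sparse.

Its proof combines Erdős–Kahane counting with a Dolgopyat-type cancellation argument. The device of controlling a function and its Lipschitz constant together, in an $L^2$ induction on scales, is inspired by Dyatlov and Jin [DJ]; see also [BLT].

## 2. Uniform estimates for differences of phases

Fix $d,m,R$. For a word $u$, define a linear operator on $\mathcal C$ by
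$$(S_u\phi)(w)=\phi(uw)-\phi(uo).$$
These operators do not depend on any IFS. They satisfy
$$\|S_u\phi\|\le\|\phi\|,\qquad S_{uv}=S_vS_u,\qquad S_u\phi_{F,\xi}=\phi_{F,A_u^{\top}\xi}.\tag{1}$$
In particular $S_uX\subset X$. Set $\theta=1/100$.

**Lemma 1.** *There are $L\in\mathbb N$ and $a\in(0,1/2)$, depending only on $d$ and $R$, such that*
$$a\|\psi\|\le\|S_u\psi\|\le\theta\|\psi\|\qquad\text{whenever }\psi\in X-X\text{ and }|u|=L.\tag{2}$$

*Proof.* Write $\psi=\phi_{F,\xi}-\phi_{F',\xi'}$, and assume $\psi\ne0$. Let $V\subset\mathcal C$ be the image of the linear map
$$\mathbb R^{2d}\ni(\zeta,\zeta')\mapsto\phi_{F,\zeta}-\phi_{F',\zeta'},$$
and let $n=\dim V\le2d$. By (1), $S_u|_V$ is a quotient of $A_u^\top\oplus A_u'^\top$.

*Lower bound.* For a letter $j$, the eigenvalues $\sigma_1,\dots,\sigma_n$ of $S_j|_V$ have modulus at least $1/R$. Expanding the Cayley–Hamilton identity $\prod_i(I-S_j/\sigma_i)=0$ gives
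$$\psi=\sum_{k=1}^nc_kS_j^k\psi,\qquad \sum_k|c_k|\le(1+R)^{2d}.$$
Since $\|S_j^k\psi\|\le\|S_j\psi\|$, we get $\|S_j\psi\|\ge(1+R)^{-2d}\|\psi\|$. Once $L$ is chosen, iteration gives the lower bound with $a=(1+R)^{-2dL}$.

*Upper bound.* We use a two-norm argument in the manner of Bochi [Bo]. Let $\|\cdot\|_1$ be the quotient Euclidean norm on $V$. In this norm $S_u$ has operator norm at most $Re^{-|u|/R}$. By John's theorem, $V$ has another Euclidean norm with
$$\|v\|_0\le\|v\|\le\sqrt n\,\|v\|_0.$$
Choose a basis $e_1,\dots,e_n$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_1$, ordered so that $\|e_1\|_1\le\dots\le\|e_n\|_1$.

Write $S_ue_k=\sum_is_{ik}e_i$. By (1), $|s_{ik}|\le\sqrt n$. Moreover,
$$|s_{ik}|\,\|e_i\|_1\le\|S_ue_k\|_1\le Re^{-|u|/R}\|e_k\|_1,$$
so $|s_{ik}|\le Re^{-|u|/R}$ whenever $i\ge k$.

Multiply $n$ such matrices, each coming from a word of length $\ell$. Every term of every entry of the product contains a factor with $i\ge k$, because $n+1$ indices in $\{1,\dots,n\}$ cannot be strictly increasing. Hence
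$$\|S_u\psi\|\le C_dRe^{-\ell/R}\|\psi\|$$
when $|u|=n\ell$, and by (1) also when $|u|\ge n\ell$. Choose $\ell$ with $C_dRe^{-\ell/R}\le\theta$, and put $L=2d\ell$. ∎

From here to the end of Section 3 we use the block alphabet $\mathcal B=\{1,\dots,m\}^L$ and identify $\Omega$ with $\mathcal B^{\mathbb N}$. Words and prefixes refer to this alphabet.

Let $\psi\in X-X$ and $j\in\mathcal B$. By (2), $|\psi(jw)-\psi(jo)|\le\theta\|\psi\|$ for all $w$. Therefore
$$\max_{j,k\in\mathcal B}|\psi(jo)-\psi(ko)|\ge(1-2\theta)\|\psi\|.\tag{3}$$
In particular $\|\psi\|\le3\max_j|\psi(jo)|$. Put $D=\lceil3/a\rceil^{\#\mathcal B}$. Cutting the range of each coordinate $\phi(jo)$ into intervals of length at most $a/3$ gives:

$$\text{Every subset of }X\text{ of diameter}\le1\text{ splits into at most }D\text{ sets of diameter}\le a.\tag{4}$$

## 3. Proof of Theorem D

We first treat one measure on $\Omega$, which need not be Bernoulli.

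**Proposition 2.** *Let $\beta>0$, and let $\nu$ be a probability measure on $\Omega$ with $\nu[uj]\ge\beta\,\nu[u]$ for all words $u$ and all $j\in\mathcal B$. For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $T_0$, depending only on $d,m,R,\beta,\varepsilon$, such that for $T\ge T_0$ the set*
$$Y=\Big\{\phi\in X:\|\phi\|\le T,\ \Big|\int e^{i\phi}d\nu\Big|\ge T^{-\delta}\Big\}$$
*can be covered by at most $T^\varepsilon$ sets of diameter at most $1$.*

### Step 1. A majorant

Let $\nu^u$ be the conditional law of the tail of $w$, given that $w$ begins with $u$. Put $q_j=q_j(u)=\nu[uj]/\nu[u]\ge\beta$. For $\phi\in X$ let $g_u(\phi)=\int e^{i\phi}d\nu^u$. Then
$$g_u(\phi)=\sum_{j\in\mathcal B}q_j\,e^{i\phi(jo)}g_{uj}(S_j\phi).\tag{5}$$
Define
$$H_u(\phi)=\max\Big\{|g_u(\phi)|,\ \sup_{\phi'\in X\setminus\{\phi\}}\frac{|g_u(\phi)-g_u(\phi')|}{4\|\phi-\phi'\|}\Big\},$$
$$M_u(\phi)=\Big(\sum_jq_jH_{uj}(S_j\phi)^2\Big)^{1/2}.$$
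The function $g_u$ is bounded by $1$ and is $1$-Lipschitz, so $H_u\le1$.

By (5) and Cauchy–Schwarz, $|g_u(\phi)|\le M_u(\phi)$. By (5) and (2),
$$\begin{aligned}
|g_u(\phi)-g_u(\phi')|
&\le\sum_jq_j\Big(\|\phi-\phi'\|\,|g_{uj}(S_j\phi)|+|g_{uj}(S_j\phi)-g_{uj}(S_j\phi')|\Big)\\
&\le(1+4\theta)\,\|\phi-\phi'\|\,M_u(\phi).
\end{aligned}$$
Consequently,
$$H_u(\phi)\le\max\{|g_u(\phi)|,\tfrac12M_u(\phi)\}\le M_u(\phi).\tag{6}$$

### Step 2. A gap in the distances between resonant phases

Put $\gamma=a/16$ and $\eta=\beta\gamma^2$. Call $\phi\in X$ *$u$-resonant* if (6) is nearly an equality, in the sense that
$$M_u(\phi)^2<(1+\eta)H_u(\phi)^2.$$

**Lemma 3.** *If $\phi$ and $\phi'$ are $u$-resonant and $\|\phi-\phi'\|\le1$, then $\|\phi-\phi'\|\le a$.*

*Proof.* Resonance gives $H_u(\phi)>M_u(\phi)/2$. By (6), $H_u(\phi)=|g_u(\phi)|>0$. Set
$$z_j=\frac{e^{i\phi(jo)}g_{uj}(S_j\phi)}{g_u(\phi)},\qquad h_j=\frac{H_{uj}(S_j\phi)}{|g_u(\phi)|}\ge|z_j|.$$
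By (5), $\sum_jq_jz_j=1$. Hence
$$\sum_jq_j\Big(|z_j-1|^2+\big(h_j^2-|z_j|^2\big)\Big)=\sum_jq_jh_j^2-1<\eta .$$
Since $q_j\ge\beta$, for every $j$ we have $|z_j-1|<\gamma$ and $h_j^2<|z_j|^2+\gamma^2$. In particular $h_j\le2|z_j|$. The numbers $z_j'$ defined in the same way from $\phi'$ satisfy $|z_j'-1|<\gamma$.

Let $\psi=\phi'-\phi$ and $r=\|\psi\|\le1$. Put $y_j=g_{uj}(S_j\phi')/g_{uj}(S_j\phi)$. The definition of $H_{uj}$ and (2) give
$$|y_j-1|\le4\theta r\,h_j/|z_j|\le8\theta r.$$
Directly from the definitions,
$$e^{i\psi(jo)}=\frac{g_u(\phi')}{g_u(\phi)}\cdot\frac{z_j'}{z_jy_j}.$$
The first factor on the right does not depend on $j$. Also $|\arg z|\le2|z-1|$ when $|z-1|\le1/2$. So for all $j,k$,
$$\operatorname{dist}\big(\psi(jo)-\psi(ko),\,2\pi\mathbb Z\big)\le8\gamma+32\theta r.$$
As $|\psi(jo)-\psi(ko)|\le1$, this distance equals $|\psi(jo)-\psi(ko)|$. Now (3) yields $(1-34\theta)r\le8\gamma=a/2$, and so $r\le a$. ∎

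### Step 3. Counting along one path

Let $N$ be the least positive integer with $2T\theta^N\le a$. For large $T$ we have $N\le\log T$. For $\phi\in X$ and $w\in\mathcal B^N$, put
$$J(\phi,w)=\{0\le n<N:\ S_{w|n}\phi\text{ is not }(w|n)\text{-resonant}\}.$$

**Lemma 4.** *Fix $w\in\mathcal B^N$ and $J\subset\{0,\dots,N-1\}$. The set of $\phi\in X$ with $\|\phi\|\le T$ and $J(\phi,w)=J$ splits into at most $D^{\#J}$ sets of diameter at most $a$.*

*Proof.* We show by downward induction on $n$ that this set splits into at most $D^{\#(J\cap[n,N))}$ pieces $P$ with $\operatorname{diam}S_{w|n}P\le a$. For $n=N$, one piece suffices by (2).

Suppose $\operatorname{diam}S_{w|(n+1)}P\le a$. The lower bound in (2) gives $\operatorname{diam}S_{w|n}P\le1$. If $n\notin J$, every element of $S_{w|n}P$ is $(w|n)$-resonant, so this diameter is at most $a$ by Lemma 3. If $n\in J$, split $P$ into at most $D$ pieces using (4). The case $n=0$ is the lemma. ∎

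### Step 4. Averaging over paths

We always have $H_u^2\le M_u^2$. At a non-resonant phase we have $H_u^2\le(1+\eta)^{-1}M_u^2$. Iterating $N$ times from the empty word, and using $H_w\le1$ at the end, gives
$$\Big|\int e^{i\phi}d\nu\Big|^2\le\sum_{w\in\mathcal B^N}\nu[w]\,(1+\eta)^{-\#J(\phi,w)}.$$
Define $\kappa$ by $(1+\eta)^{-\kappa}=\frac12T^{-2\delta}$. It follows that every $\phi\in Y$ satisfies
$$\sum_{w:\ \#J(\phi,w)\le\kappa}\nu[w]\ \ge\ \tfrac12T^{-2\delta}.\tag{7}$$

Let $\Sigma\subset Y$ be a finite set with pairwise distances greater than $a$. For each fixed $w$, Lemma 4 shows that the number of $\phi\in\Sigma$ with $\#J(\phi,w)\le\kappa$ is at most
$$\sum_{k\le\kappa}\binom NkD^k\le\delta^{-\kappa}(1+\delta D)^N\le\delta^{-\kappa}T^{\delta D}.$$
Summing (7) over $\Sigma$ and exchanging the sums, we obtain
$$\#\Sigma\le2\,T^{2\delta+\delta D}\delta^{-\kappa}=C_{\delta,\eta}\,T^{s(\delta)},\qquad s(\delta)=(2+D)\delta+\frac{2\delta\log(1/\delta)}{\log(1+\eta)}.$$
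Choose $\delta$ with $s(\delta)<\varepsilon$. Then $\#\Sigma\le T^\varepsilon$ for large $T$. The closed balls of radius $a<1/2$ about a maximal such $\Sigma$ cover $Y$. This proves Proposition 2. ∎

### Step 5. All weights at once

Apply Proposition 2 with $\beta=R^{-L}$ and $\varepsilon/2$, obtaining an exponent $\delta_0$. Put $\delta=\min\{\delta_0/2,\ \varepsilon/(4m)\}$ and $n=\lceil\log T\rceil$.

Let $\phi\in X$ with $\|\phi\|\le T$. Since $0\in X$, (2) shows that $\phi$ varies by at most $\theta^nT\le T^{-3}$ on each cylinder of $n$ blocks. The laws of the first $n$ blocks under $\nu_p$ and $\nu_{p'}$ are at $\ell^1$ distance at most $nL|p-p'|_1$. Hence
$$\Big|\int e^{i\phi}d\nu_p-\int e^{i\phi}d\nu_{p'}\Big|\le2T^{-3}+nL|p-p'|_1.$$

Choose a $T^{-\delta}/(4nL)$-net in the set of probability vectors with $\min_j p_j\ge1/R$. It can be taken to have $O((T^\delta\log T)^m)$ elements, which is at most $T^{\varepsilon/2}$ for large $T$. If $\phi$ belongs to the set in Theorem D, then for some $p'$ in the net,
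$$\Big|\int e^{i\phi}d\nu_{p'}\Big|\ge\tfrac12T^{-\delta}\ge T^{-\delta_0}.$$
Taking the union, over the net, of the covers from Proposition 2 proves Theorem D. ∎

## 4. Proofs of Theorems A and B

We return to the alphabet $\{1,\dots,m\}$. Let $\mathcal E_R$ be the set of spanning $F\in\mathcal F_R$ for which power decay fails for some $p$ with $\min_j p_j\ge1/R$. Every exceptional system lies in $\mathcal E_R$ for all large integers $R$.

Fix $d,m,R,\varepsilon$, and take $\delta$ from Theorem D. Let $T$ range over powers of $2$. Call $(F,\xi)$ a *$T$-bad pair* if $F\in\mathcal F_R$,
$$T/2<\|\phi_{F,\xi}\|\le T,$$
and $|\widehat\mu_{F,p}(\xi)|\ge T^{-\delta}$ for some $p$ with $\min_j p_j\ge1/R$. We use three facts.

**(a)** Every $F\in\mathcal E_R$ occurs in a $T$-bad pair for infinitely many $T$. Indeed, $\xi\mapsto\|\phi_{F,\xi}\|$ is a norm because $F$ is spanning, and $|\xi|^\delta|\widehat\mu_{F,p}(\xi)|$ is unbounded for a suitable $p$.

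**(b)** For large $T$, the $T$-bad pairs split into at most $T^\varepsilon$ classes, within each of which $\|\phi_{F,\xi}-\phi_{F',\xi'}\|\le1$. This is Theorem D.

**(c)** If sets $Y_T$ can be covered by $O(T^s)$ balls of radius $O(T^{-c})$, where $c>0$, then $\dim_H\limsup_TY_T\le s/c$. This holds because $\sum_TT^{s-ct}<\infty$ for $t>s/c$.

### Proof of Theorem A

Fix a finitely supported family of integers $c=(c_u)$ indexed by words. Put
$$B_F=\sum_uc_uA_u,\qquad S=\sum_uc_uS_u.$$
By (1), $S\phi_{F,\xi}=\phi_{F,B_F^\top\xi}$. The norms of $S$ and of $B_F$, for $F\in\mathcal F_R$, are bounded in terms of $c$ and $R$.

Let $(F,\xi)$ and $(F',\xi')$ be $T$-bad pairs in the same class, with phases $\phi$ and $\phi'$. Let $P$ and $\tilde P$ be the characteristic polynomials of $B_F$ and $B_{F'}$. By Cayley–Hamilton,
$$P(S)\phi=0,\qquad\tilde P(S)\phi'=0.$$
The resultant can be written as $\operatorname{Res}(P,\tilde P)=UP+\tilde U\tilde P$. Here $U$ and $\tilde U$ have degree less than $d$, and their coefficients are universal polynomials in those of $P$ and $\tilde P$. Therefore
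$$\operatorname{Res}(P,\tilde P)\,\phi=\tilde U(S)\tilde P(S)(\phi-\phi').$$
The right side has norm $O_{c,d,R}(1)$, while $\|\phi\|>T/2$. So $|\operatorname{Res}(P,\tilde P)|=O(1/T)$.

The resultant is the product of the $d^2$ differences between a root of $P$ and a root of $\tilde P$. Thus some eigenvalue of $B_F$ is within $O(T^{-1/d^2})$ of an eigenvalue of $B_{F'}$.

Choose one representative from each class. We obtain a union $Y_T$ of at most $dT^\varepsilon$ discs of radius $O(T^{-1/d^2})$ that meets the spectrum of $B_F$ for every $T$-bad pair $(F,\xi)$. Put $E(\varepsilon)=\limsup_TY_T$. By (c), $\dim_HE(\varepsilon)\le d^2\varepsilon$. By (a) and the finiteness of the spectrum, $E(\varepsilon)$ contains an eigenvalue of $B_F$ for every $F\in\mathcal E_R$.

Now set
$$E_{d,m,R,c}=\bigcap_{k\ge1}\bigcup_{n\ge k}E(1/n).$$
This set has dimension at most $d^2/k$ for every $k$, hence dimension zero. Again by finiteness of the spectrum, it contains an eigenvalue of $B_F$ for every $F\in\mathcal E_R$.

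Let $E$ be the union of these sets over the countably many choices of $d$, $m$, integer $R$, and $c$. Then $\dim_HE=0$. If $F$ is exceptional, every matrix in the ring generated by its linear parts has an eigenvalue in $E$. ∎

### Proof of Theorem B, part 1

Let $F$ be exceptional with irreducible linear parts. The points $\pi_F(uo)$ are dense in the attractor. So there are words $u^1,\dots,u^d$ such that, after an affine conjugation,
$$\pi_F(o)=0,\qquad\pi_F(u^io)=e_i\quad(1\le i\le d),\tag{8}$$
where $(e_i)$ is the standard basis. Conjugation preserves both exceptionality and irreducibility.

For $\xi\neq0$, the vectors $A_u^\top\xi$ with $0\le|u|<d$ span $\mathbb R^d$. Indeed, the span over $|u|\le k$ grows strictly with $k$ until it is invariant under all $A_j^\top$. By compactness, for a large integer $R$ we have $F\in\mathcal E_R$ and
$$\sup|\pi_F|\le R,\qquad\max_{|u|<d}|\langle A_u^\top\xi,v\rangle|\ge|\xi||v|/R\quad\text{for all }\xi,v.\tag{9}$$

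It suffices to prove that, for fixed $R,u^1,\dots,u^d$, the set $Z'$ of systems in $\mathcal E_R$ satisfying (8) and (9) has dimension zero. We then take $Z$ to be the countable union of these sets.

Let $F,F'\in Z'$, and let $(F,\xi)$ and $(F',\xi')$ be $T$-bad pairs in the same class. Applying $S_u$ to the difference of their phases gives
$$|\langle A_u^\top\xi,\pi_F(w)\rangle-\langle A_u'^\top\xi',\pi_{F'}(w)\rangle|\le1\qquad\text{for all }u,w.$$
Taking $w=u^io$ shows that $|A_u^\top\xi-A_u'^\top\xi'|\le\sqrt d$. Substituting this back,
$$|\langle A_u^\top\xi,\pi_F(w)-\pi_{F'}(w)\rangle|\le1+R\sqrt d.$$
Since $T/2<\|\phi_{F,\xi}\|\le2R|\xi|$, (9) gives $\sup|\pi_F-\pi_{F'}|=O(1/T)$.

We have $f_j(0)=\pi_F(jo)$ and $f_j(e_i)=\pi_F(ju^io)$, and likewise for $F'$. So all parameters of $F$ and $F'$ differ by $O(1/T)$. Facts (a)–(c) give $\dim_HZ'\le\varepsilon$, and $\varepsilon$ is arbitrary. ∎

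The statement about the line in the introduction follows. On systems where $f_1$ and $f_2$ have distinct fixed points, the normalization moving these points to $0$ and $1$ is locally Lipschitz.

### Proof of Theorem B, part 2

*Upper bound.* By countable stability of dimension, we may restrict to $F\in\mathcal E_R$ with $\sup|\pi_F|\le R$ and $\|\phi_{F,\xi}\|\ge|\xi|/R$ for all $\xi$. Then $|\xi|\asymp T$ for a $T$-bad pair.

The fixed point of $f_j$ is $x_j=\pi_F(jjj\ldots)$, so $\phi_{F,\xi}(jjj\ldots)=\langle\xi,x_j-x_1\rangle$. Within one class, these numbers are within $1$ of fixed numbers $t_j$. Let $k\in\mathbb Z^d$ be a lattice point nearest to $\xi$. There are $O(T^d)$ possibilities for $k$, each with $|k|\asymp T$, and
$$|\langle k,x_j-x_1\rangle-t_j|=O(1)\qquad(2\le j\le m).$$
Given the class and $k$, each $x_j-x_1$ therefore lies in a bounded part of a slab of width $O(1/T)$. Counting the class, $k$, $x_1$ and the $m-1$ differences, the tuples $(x_j)$ are covered by
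$$O\big(T^{\varepsilon+d+d+(m-1)(d-1)}\big)=O\big(T^{\varepsilon+dm-(m-d-1)}\big)$$
balls of radius $1/T$. Facts (a) and (c) give the upper bound.

*Lower bound.* Take $x_1,\dots,x_{d+1}$ affinely independent, and put the remaining $x_j$ in the hyperplane through $x_1,\dots,x_d$. These tuples form a manifold of dimension $dm-(m-d-1)$.

Let $f_j(x)=(x+2x_j)/3$ and $p_{d+1}=1/2$. The affine function that vanishes on the hyperplane and equals $1$ at $x_{d+1}$ sends $\mu_{F,p}$ to the middle-third Cantor measure. The Fourier transform of that measure does not tend to zero, so $F$ is exceptional. ∎

**Remark (other measures).** Fix a probability measure $\nu$ on $\Omega$ with $\inf_{u,j}\nu[uj]/\nu[u]>0$, such as a Gibbs measure of a Hölder potential. The proofs above apply verbatim with Proposition 2 in place of Theorem D. Hence Theorem A, Theorem B(1) and the upper bound in Theorem B(2) hold for the images of $\nu$ under $\pi_F$, with exceptional sets depending on $\nu$.

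## 5. Proof of Theorem C

Let $f_j(x)=\lambda_jx+j-1$, with attractor $K$ and measures $\mu_{\lambda,p}$. Write $f_w$ for the composition along a word $w$, and $\lambda_w$ for its ratio. For a prime $\ell$, let $v_\ell$ be the $\ell$-adic valuation.

**Lemma 5.** *Suppose that all $\lambda_j\in(0,1)$ are rational, that $p_1>\lambda_1$, and that*
$$\chi_\ell:=-\sum_jp_jv_\ell(\lambda_j)\ge0\quad\text{for every prime }\ell.$$
*Then $\mu=\mu_{\lambda,p}$ does not have power decay.*

*Proof.* Constants may depend on $\lambda$ and $p$. Let $W_N$ be the set of words $w$ of length $N$ such that, for all $j$ and all $n\le N$, the number of occurrences of $j$ in $w|n$ is within $\sqrt{mN}$ of $np_j$. By Kolmogorov's maximal inequality, $W_N$ has probability at least $1/2$.

Since $\chi_\ell\ge0$, for $w\in W_N$ and $0\le n\le N$ we have
$$v_\ell(\lambda_{w|n})\ge-N\chi_\ell-C\sqrt N.$$
Put
$$Q=\prod_\ell\ell^{\lceil N\chi_\ell+C\sqrt N\rceil},$$
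where the product runs over the finitely many primes occurring in the $\lambda_j$. Then every $Q\lambda_{w|n}$ is an integer, and so $Qf_w(0)\in\mathbb Z$ for $w\in W_N$.

Let $\chi=\sum_\ell\chi_\ell\log\ell=-\sum_jp_j\log\lambda_j>0$. Both $\log Q$ and $-\log\lambda_w$ equal $N\chi+O(\sqrt N)$. Hence $Q\lambda_w\max_{x\in K}|x|\le e^{C'\sqrt N}$.

Since $f_1(0)=0$, considering the cylinders $[w1^M]$ with $w\in W_N$ gives
$$\mu\{x:\operatorname{dist}(Qx,\mathbb Z)\le\rho\}\ge\tfrac12p_1^M,\qquad\rho:=e^{C'\sqrt N}\lambda_1^M.$$
As $p_1>\lambda_1$, we can choose $M=O(\sqrt N)$ so that $\frac12p_1^M\ge20\rho$. Then $e^{-O(\sqrt N)}\le\rho\le1/40$.

Let $n=\lfloor1/(2\rho)\rfloor\ge1/(4\rho)$. The Fejér kernel $\sum_{|k|<n}(1-|k|/n)e^{2\pi iky}$ is nonnegative, and it is at least $4n/\pi^2$ when $\operatorname{dist}(y,\mathbb Z)\le\rho$. Setting $y=Qx$ and integrating against $\mu$ gives
$$1+2\sum_{k=1}^{n-1}|\widehat\mu(2\pi kQ)|\ge20\rho\cdot\frac{4n}{\pi^2}\ge\frac{20}{\pi^2}>2.$$
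So for some $k\ge1$,
$$|\widehat\mu(2\pi kQ)|\ge\frac1{2n}\ge\rho\ge e^{-O(\sqrt{\log Q})}.$$
Letting $N\to\infty$ rules out power decay. ∎

*Proof of Theorem C.* Let $\Delta$ be the open simplex of probability vectors, and put
$$U=\{(\lambda,p)\in(0,1)^m\times\Delta:\ p_1>\lambda_1\}.$$
The set of pairs without power decay is
$$G=\bigcap_{n\ge1}\bigcup_{t>n}\{(\lambda,p):|\widehat\mu_{\lambda,p}(t)|>t^{-1/n}\}.$$
It is a $G_\delta$ set, because $\widehat\mu_{\lambda,p}(t)$ is continuous in $(\lambda,p)$. (For Bernoulli convolutions this observation appears in [PSS].) We show that $G$ is dense in $U$.

Let $(\lambda^0,p^0)\in U$. Choose positive integers $k_1,\dots,k_m$ with greatest common divisor $1$, such that $k=\sum_jk_j$ is large and $p=(k_j/k)_j$ is close to $p^0$. Put
$$n=\Big\lceil\prod_j(\lambda_j^0)^{-k_j}\Big\rceil,\qquad\Gamma=\Big\{y\in(0,\infty)^m:\prod_jy_j^{k_j}=\frac1n\Big\}.$$
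Then $s\lambda^0\in\Gamma$ for some $s\in[2^{-1/k},1]$. This point is close to $\lambda^0$ when $k$ is large.

Rational points are dense in $\Gamma$. To see this, choose integers $c_j$ with $\sum_jc_jk_j=1$. The map
$$y\mapsto\Big(y_j\big(n\textstyle\prod_iy_i^{k_i}\big)^{-c_j}\Big)_{j=1}^m$$
is a continuous retraction of $(0,\infty)^m$ onto $\Gamma$, and it sends rational points to rational points.

We can therefore choose a rational $\lambda\in\Gamma$ such that $(\lambda,p)$ lies in $U$ and is as close to $(\lambda^0,p^0)$ as we wish. For this pair, $\chi_\ell=v_\ell(n)/k\ge0$ for every prime $\ell$. By Lemma 5, $(\lambda,p)\in G$.

Thus $U\setminus G$ is meagre. By the Kuratowski–Ulam theorem, its fibre over $\lambda$ is meagre in $\Delta$ for a comeagre set of $\lambda$. The fibre of $U$ over any $\lambda$ is nonempty and open. So for a comeagre set of $\lambda$ there is a $p$ with $(\lambda,p)\in G$.

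Finally, in any countable cover of a comeagre subset of $(0,1)^m$, some member is dense in a ball and so has upper box dimension $m$. Hence the packing dimension is $m$. ∎
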